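\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hei}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}_\gamma}
\newcommand{\E}{\mathcal{E}_\gamma}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\HH}{\dot H^{1,\gamma}}
\newcommand{\Hz}{\dot H^{1,\gamma}_0}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[The CR extension problem by averaging]{The CR extension problem as an average of Caffarelli--Silvestre extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Frank, Gonz\'alez, Monticelli and Tan that realizes the CR fractional sub-Laplacian on the Heisenberg group as a Dirichlet-to-Neumann operator, and of the associated sharp trace inequality. The extension is obtained by averaging the Caffarelli--Silvestre profile against a Gamma distribution, and the symbol of the operator is a moment of that distribution.
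\end{abstract}

\maketitle

\section{Introduction and statement of results}

The sub-Laplacian on the Heisenberg group has two families of fractional powers. The pure powers are Dirichlet-to-Neumann operators for the extension problem of Caffarelli and Silvestre \cite{CS,ST}. The CR covariant powers come from scattering theory on complex hyperbolic space \cite{EMM,HPT}, and their symbol is a quotient of Gamma functions \cite{BFM}. Frank, Gonz\'alez, Monticelli and Tan \cite{FGMT} proved that these are Dirichlet-to-Neumann operators as well, for an equation containing one more term. In this paper we deduce the second theory from the first by taking an average.

We keep the normalizations of \cite{FGMT}. On $\Hei^n=\C^n\times\R$, with coordinates $\xi=(z,t)$, $z_j=x_j+iy_j$, and Lebesgue measure $d\xi$, let
$$
X_j=\partial_{x_j}+2y_j\partial_t,\quad Y_j=\partial_{y_j}-2x_j\partial_t,\quad T=2\partial_t,\quad \Delta_b=\frac12\sum_{j=1}^n(X_j^2+Y_j^2).
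$$
Complex hyperbolic space of dimension $m=n+1$ is the Siegel domain $\Omega\simeq\Hei^n\times(0,\infty)$. We call the last coordinate $q=\rho^2/2$. The Laplacian is
$$
\Delta_+=q\left[q(\partial_{qq}+\partial_{tt})+\tfrac12\Delta_b-n\partial_q\right].
$$
Fix $\gamma\in(0,1)$ and put $s=\frac{m+\gamma}2$, $a=1-2\gamma$. Given $f$, the scattering problem is
\begin{equation}\label{scattering}
-\Delta_+u=s(m-s)u,\qquad u=q^{m-s}F+q^sG,\qquad F|_{q=0}=f,
\end{equation}
with $F,G\in\mathcal C^\infty(\overline\Omega)$, and the CR fractional sub-Laplacian is
\begin{equation}\label{defP}
P_\gamma f=c_\gamma\,G|_{q=0},\qquad c_\gamma=2^\gamma\frac{\Gamma(\gamma)}{\Gamma(-\gamma)}.
\end{equation}
The solution $u$ has to be small at infinity. To make this precise, let $\HH$ be the completion of $\mathcal C_0^\infty(\overline\Omega)$ for the energy
$$
\A[U]=\int_\Omega\rho^a\Big[|\partial_\rho U|^2+\rho^2|\partial_tU|^2+\frac12\sum_{j=1}^n\big(|X_jU|^2+|Y_jU|^2\big)\Big]\,d\xi\,d\rho .
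$$
We require $q^{s-m}u\in\HH$. Requiring that $q^{s-m}u$ vanish at infinity, or transplanting the problem from the ball, selects the same solution; see Section \ref{sec-infinity}.

The main result of \cite{FGMT} is the following.

\begin{Thm}[{\cite[Theorem 1.1]{FGMT}}]\label{thm1}
For every $f\in\mathcal C_0^\infty(\Hei^n)$ the problem
\begin{equation}\label{extension}
\left\{\begin{aligned}
\partial_{\rho\rho}U+a\rho^{-1}\partial_\rho U+\rho^2\partial_{tt}U+\Delta_bU&=0&&\text{in }\Omega,\\
U&=f&&\text{on }\{\rho=0\}
\end{aligned}\right.
\end{equation}
has exactly one solution $U=\E f$ in $\HH$. The function $u=q^{m-s}U$ solves \eqref{scattering}, and
\begin{equation}\label{DtN}
P_\gamma f=\frac{c_\gamma}{\gamma2^{1-\gamma}}\lim_{\rho\to0}\rho^a\partial_\rho U,
\end{equation}
locally uniformly and in $L^2(\Hei^n)$. Furthermore,
\begin{equation}\label{symbol}
P_\gamma=(2|T|)^\gamma\,\frac{\Gamma\big(\frac{1+\gamma}2+\frac{-\Delta_b}{2|T|}\big)}{\Gamma\big(\frac{1-\gamma}2+\frac{-\Delta_b}{2|T|}\big)}.
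\end{equation}
\end{Thm}

The solution $\E f$ is continuous on $\overline\Omega$ and takes its boundary values pointwise. For a general $U\in\HH$ the boundary condition has its usual variational meaning. That is, if $\Hz$ denotes the closure of $\mathcal C_0^\infty(\Omega)$, then $U-V\in\Hz$ for some $V\in\mathcal C_0^\infty(\overline\Omega)$ with $V(\cdot,0)=f$. We will see that this is equivalent to $\Tr U=f$, where $\Tr$ is the trace operator of the next theorem.

Let $\dot S^\gamma$ be the completion of $\mathcal C_0^\infty(\Hei^n)$ for the form $a_\gamma[f]=2^{-\gamma}\langle P_\gamma f,f\rangle$, and set
$$
\kappa_\gamma=2^{1-\gamma}\gamma\,\frac{\Gamma(1-\gamma)}{\Gamma(1+\gamma)}=2^{1-\gamma}\frac{\Gamma(1-\gamma)}{\Gamma(\gamma)}.
$$

\begin{Thm}[{\cite[Theorem 1.2]{FGMT}}]\label{thm2}
Restriction to the boundary extends uniquely from $\mathcal C_0^\infty(\overline\Omega)$ to a bounded linear operator $\Tr:\HH\to\dot S^\gamma$, and
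$$
\A[U]\geq\kappa_\gamma\,a_\gamma[\Tr U]\qquad\text{for all }U\in\HH .
$$
The cases of equality are exactly the functions $\E f$ with $f\in\dot S^\gamma$.
\end{Thm}

Here is the idea of our proof. On an eigenfunction with eigenvalue $\tau$, the Caffarelli--Silvestre extension is multiplication by $k(q\tau)$, where $k$ is one fixed profile. Let $\lambda$ and $\mu$ be the spectral variables of $|\partial_t|$ and $-\frac12\Delta_b$. One integration by parts shows that
$$
e^{-\lambda q}\int_0^\infty k(q\tau)\,d\nu(\tau)
$$
is the multiplier of $\E$, for a suitable Gamma distribution $\nu=\nu_{\lambda,\mu}$. The pure power $\tau^\gamma$ is therefore replaced by its average $\int\tau^\gamma d\nu$. By the definition of the Gamma function, this average is \eqref{symbol}, up to the factor $2^\gamma$ in $c_\gamma$. The expansion in \eqref{scattering}, with bounds that are polynomial in $\lambda$ and $\mu$, is inherited from $k$ in the same way.

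Let us compare this with earlier work. The proof in \cite{FGMT} uses the group Fourier transform in the Bargmann representation, followed by the asymptotics and the connection formula for Kummer's functions. Theorem \ref{thm2} is obtained there by duality with $\dot S^{-\gamma}$. M\"ollers, {\O}rsted and Zhang \cite{MOZ} solve the extension problem through unitary representations of reductive groups. Roncal and Thangavelu \cite{RT1,RT2} combine heat kernels with Fourier analysis on the group; they compute the Poisson kernel, treat all groups of Heisenberg type, and prove that the extension lies in the energy space. Garofalo and Tralli \cite{GT1,GT2} work with heat kernels alone, but they start from a different definition of the operator, whose equivalence with \eqref{symbol} is taken from \cite{RT1,RT2}. The proof below needs no representation theory, no kernel on $\Hei^n$, no knowledge of the spectrum of $\Delta_b$ and no theory of hypergeometric functions. Beyond calculus, it uses the spectral theorem and interior regularity for elliptic equations.

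Several ingredients are not new. The reduction to an ODE, the factor $e^{-\lambda q}$ and the integration by parts behind the energy identity are as in \cite{FGMT}. The integral formula for $k$, and the use of the spectral theorem in extension problems, are found in Stinga and Torrea \cite{ST}. Identity \eqref{stein} is known to probabilists as the Stein identity for the Gamma law; see \cite{DZ}. In the language of special functions, our average is the classical integral expressing Kummer's second solution through the Macdonald function \cite[\S13.4]{NIST}. Our contribution is to use it to transfer the extension theorem from one equation to the other. All of these identities are proved where they are needed.

\section{Preliminaries}

\subsection{The equation in the variable $q$}

The substitutions $u=q^{m-s}U$ and $q=\rho^2/2$ turn both differential equations \eqref{scattering} and \eqref{extension} into
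\begin{equation}\label{eq-q}
q\,\partial_{qq}U+(1-\gamma)\partial_qU+q\,\partial_{tt}U+\tfrac12\Delta_bU=0 .
\end{equation}
Moreover $\rho^a\partial_\rho=2^{1-\gamma}q^{1-\gamma}\partial_q$ and $\A[U]=2^{1-\gamma}\int_\Omega q^{-\gamma}|\nabla U|^2\,d\xi\,dq$, where we abbreviate
$$
|\nabla U|^2=q|\partial_qU|^2+q|\partial_tU|^2+\frac14\sum_{j=1}^n\big(|X_jU|^2+|Y_jU|^2\big).
$$
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\Hei^n)$. As usual, the completion $\HH$ is regarded as a space of locally integrable functions. This is justified by applying the Sobolev inequality $\|h\|^2_{L^{2+2/n}}\le C\langle-\Delta_bh,h\rangle$, $h\in\mathcal C_0^\infty(\Hei^n)$, of \cite{FS,Fo} for each fixed $q$. Since \eqref{eq-q} is the Euler--Lagrange equation of $\A$, a function $U\in\HH$ solves it in the sense of distributions if and only if $U\perp\Hz$.

\subsection{Functional calculus}\label{sec-calculus}

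Let $L\geq0$ be the Friedrichs extension of $-\frac12\Delta_b$, and let $D=|\partial_t|=\frac12|T|$. Since $L$ commutes with translations in $t$, the operators $D$ and $L$ have a joint spectral resolution. It is carried by $\{\lambda>0,\ \mu\geq0\}$, because $D$ is injective. Thus each $f\in\mathcal C_0^\infty(\Hei^n)$ has a spectral measure $\omega_f$ on this set, with
$$
\|\psi(D,L)f\|^2=\int|\psi(\lambda,\mu)|^2\,d\omega_f .
$$
Polynomials are $\omega_f$-integrable, since $f$ is in the domain of every power of $\Lambda=1+D^2+L$.

Suppose that $\psi(q;\lambda,\mu)$ is smooth in $q\in[0,\infty)$ and that each $\partial_q^j\psi$, $j\ge 0$, is bounded by a polynomial in $(\lambda,\mu)$, uniformly in $q$. By Taylor's formula, $q\mapsto\Lambda^N\psi(q;D,L)f$ is then a smooth $L^2$-valued function for every $N$. The operator $\Lambda=1-\partial_{tt}-\frac12\Delta_b$ is elliptic, so any $\mathcal C^j$ norm of a function $h$ on a compact set is at most $C\|\Lambda^Nh\|$ for $N$ large. Hence
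\begin{equation}\label{smooth}
\psi(q;D,L)f\in\mathcal C^\infty(\overline\Omega),
\end{equation}
and $\partial_q$, $-\partial_{tt}$, $-\frac12\Delta_b$ act on the multiplier as $\partial_q$, $\lambda^2$, $\mu$.

\subsection{Model case: the Caffarelli--Silvestre profile}

For $x\geq0$ let
$$
I_\gamma(x)=\int_0^\infty e^{-r-x/r}\,r^{\gamma-1}\,dr,\qquad k(x)=\frac{I_\gamma(x)}{\Gamma(\gamma)}.
$$
Clearly $0<k\leq k(0)=1$, and every derivative of $k$ is bounded on $[1,\infty)$.

\begin{Lem}\label{lem-k}
We have $xk''+(1-\gamma)k'=k$ on $(0,\infty)$. Moreover $k=k_0+x^\gamma k_1$, where $k_0,k_1\in\mathcal C^\infty([0,\infty))$ are bounded together with each of their derivatives, and
$$
k_0(0)=1,\qquad k_1(0)=\frac{\Gamma(-\gamma)}{\Gamma(\gamma)}.
$$
\end{Lem}

\begin{proof}
Differentiating and substituting $r\mapsto x/r$ gives
\begin{equation}\label{conjugate}
x^{1-\gamma}I_\gamma'=-I_{1-\gamma}.
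\end{equation}
Using this also for $1-\gamma$, we get $(x^{1-\gamma}I_\gamma')'=x^{-\gamma}I_\gamma$, which is the equation for $k$.

The operator $x\partial_{xx}+(1-\gamma)\partial_x$ maps $x^p$ to $p(p-\gamma)x^{p-1}$, so a basis of solutions is
$$
\sum_{j\geq0}\frac{x^j}{j!\,\Gamma(j+1-\gamma)},\qquad x^\gamma\sum_{j\geq0}\frac{x^j}{j!\,\Gamma(j+1+\gamma)}.
$$
Hence $k=k_0+x^\gamma k_1$ with $k_0,k_1$ smooth. To obtain the bounds, multiply $k_1$ by a compactly supported cutoff equal to $1$ on $[0,1]$ and redefine $k_0=k-x^\gamma k_1$. Finally $k_0(0)=k(0)=1$, and letting $x\to0$ in \eqref{conjugate} gives $\gamma k_1(0)=-\Gamma(1-\gamma)/\Gamma(\gamma)$.
\end{proof}

\section{The extension problem on the Heisenberg group}

\subsection{Solution of the ODE by averaging}

For $\lambda>0$ and $\mu\geq0$, let $\nu$ be the probability measure on $(0,\infty)$ given by
$$
d\nu(\tau)=\frac{\tau^{b-1}e^{-\tau/(2\lambda)}}{(2\lambda)^b\,\Gamma(b)}\,d\tau,\qquad b=\frac{1-\gamma}2+\frac{\mu}{2\lambda}>0 .
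$$
Its moment of order $p\ge0$ is $(2\lambda)^p\,\Gamma(b+p)/\Gamma(b)$. For integer $p$ this is a polynomial in $(\lambda,\mu)$. For $p=\gamma$ it is
\begin{equation}\label{sigma}
\sigma(\lambda,\mu):=\int\tau^\gamma\,d\nu=(2\lambda)^\gamma\,\frac{\Gamma\big(\frac{1+\gamma}2+\frac\mu{2\lambda}\big)}{\Gamma\big(\frac{1-\gamma}2+\frac\mu{2\lambda}\big)}.
\end{equation}
Define
$$
\phi(q)=\phi(q;\lambda,\mu)=e^{-\lambda q}\int k(q\tau)\,d\nu(\tau),
$$
and note that $0<\phi\leq e^{-\lambda q}$.

\begin{Prop}\label{prop-average}
For $q>0$,
\begin{equation}\label{ode}
q\phi''+(1-\gamma)\phi'=(\lambda^2q+\mu)\phi .
\end{equation}
Moreover $\phi=\phi_0+q^\gamma\phi_1$, where $\phi_0,\phi_1$ are smooth on $[0,\infty)$, each $\partial_q^j\phi_i$ is bounded by $e^{-\lambda q}$ times a polynomial in $(\lambda,\mu)$, and
\begin{equation}\label{values}
\phi_0(0)=1,\qquad\phi_1(0)=\frac{\Gamma(-\gamma)}{\Gamma(\gamma)}\,\sigma(\lambda,\mu).
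\end{equation}
\end{Prop}

\begin{proof}
Averaging the decomposition in Lemma \ref{lem-k}, we take
$$
\phi_0=e^{-\lambda q}\int k_0(q\tau)\,d\nu,\qquad\phi_1=e^{-\lambda q}\int\tau^\gamma k_1(q\tau)\,d\nu .
$$
Setting $q=0$ gives \eqref{values}. We may differentiate under the integral sign, and
$$
|\partial_q^j\phi_i|\leq C_j\,e^{-\lambda q}\int(1+\tau)(\lambda+\tau)^j\,d\nu .
$$
The last integral involves only integer moments, so it is a polynomial in $(\lambda,\mu)$.

Now let $g(q)=\int k(q\tau)\,d\nu$. The function $\tau^be^{-\tau/(2\lambda)}k(q\tau)$ vanishes at $\tau=0$ and at $\tau=\infty$, so its $\tau$-derivative has integral zero. This says that
\begin{equation}\label{stein}
\int\tau\,k(q\tau)\,d\nu=2\lambda\,(qg'+bg).
\end{equation}
By the equation for $k$, the left side equals $qg''+(1-\gamma)g'$. Since $2\lambda b=\mu+(1-\gamma)\lambda$, we obtain
$$
q(g''-2\lambda g')+(1-\gamma)(g'-\lambda g)=\mu g,
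$$
which is \eqref{ode} for $\phi=e^{-\lambda q}g$.
\end{proof}

\subsection{The extension operator}

For $f\in\mathcal C_0^\infty(\Hei^n)$ we define
\begin{equation}\label{defE}
\E f=\phi(q;D,L)f=F+q^\gamma G,
\end{equation}
where $F=\phi_0(q;D,L)f$ and $G=\phi_1(q;D,L)f$. By Proposition \ref{prop-average} and \eqref{smooth}, $F$ and $G$ belong to $\mathcal C^\infty(\overline\Omega)$, the function $\E f$ solves \eqref{eq-q}, and
\begin{equation}\label{boundary}
F|_{q=0}=f,\qquad c_\gamma\,G|_{q=0}=2^\gamma\sigma(D,L)f .
\end{equation}

To compute its energy, observe that \eqref{ode} gives
$$
q^{-\gamma}\big(q(\phi')^2+(\lambda^2q+\mu)\phi^2\big)=(q^{1-\gamma}\phi\phi')'.
$$
The integral of the right side over $(0,\infty)$ is $-\gamma\phi_1(0)=\sigma\,\Gamma(1-\gamma)/\Gamma(\gamma)$. Integrating against $\omega_f$ and using Tonelli's theorem, we find
\begin{equation}\label{energy}
\A[\E f]=\kappa_\gamma\,\langle\sigma(D,L)f,f\rangle<\infty .
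\end{equation}

It remains to place $\E f$ in the energy space. The following cutoff argument does this, and it also yields uniqueness and the trace inequality.

\begin{Lem}\label{lem-cutoff}
If $V\in\mathcal C_0^\infty(\overline\Omega)$ and $f=V(\cdot,0)$, then $V-\E f\in\Hz$.
\end{Lem}

\begin{proof}
The function $W=V-\E f$ is smooth in $\Omega$ and has finite energy. We have $\|\E f(\cdot,q)\|\le\|f\|$, and $\|\E f(\cdot,q)-f\|\le Cq^\gamma$ by Proposition \ref{prop-average}. Also $\|V(\cdot,q)-f\|\leq Cq^{1/2}$, whether smoothness of $V$ is understood in $q$ or in $\rho$. Therefore
$$
\|W(\cdot,q)\|^2\leq C\min\{1,\ q^{2\gamma}+q\}.
$$
Choose $\chi\in\mathcal C_0^\infty(\overline\Omega)$ equal to $1$ near the origin, and a smooth $\eta$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $R\geq1$ put
$$
\chi_R(z,t,q)=\eta(Rq)\,\chi\big(z/\sqrt R,\ t/R,\ q/R\big)\in\mathcal C_0^\infty(\Omega).
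$$
By the homogeneity of $X_j$ and $Y_j$,
$$
|\nabla\chi_R|^2\leq CR\,\mathbf 1_{\{q\leq2/R\}}+CR^{-1}\mathbf 1_{\{q\leq CR\}},
$$
and so
\begin{align*}
\int_\Omega q^{-\gamma}|W|^2|\nabla\chi_R|^2\,d\xi\,dq
&\leq CR\int_0^{2/R}(q^\gamma+q^{1-\gamma})\,dq+\frac CR\int_0^{CR}q^{-\gamma}\,dq\\
&\leq C\,(R^{-\gamma}+R^{\gamma-1}).
\end{align*}
This tends to $0$ as $R\to\infty$. So does $\int_\Omega q^{-\gamma}|1-\chi_R|^2|\nabla W|^2$, by dominated convergence. Hence the functions $\chi_RW\in\mathcal C_0^\infty(\Omega)$ converge to $W$ in energy, as well as locally uniformly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We know that $\E f$ solves \eqref{eq-q}. By Lemma \ref{lem-cutoff} it belongs to $\HH$ and satisfies the boundary condition. If $U\in\HH$ is any solution of \eqref{extension}, then $U-\E f$ lies in $\Hz$ by the same lemma, and is orthogonal to $\Hz$ by the equation. Hence $U=\E f$.

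By \eqref{defE} and \eqref{boundary}, $u=q^{m-s}U$ is the solution of \eqref{scattering}, and definition \eqref{defP} gives $P_\gamma f=2^\gamma\sigma(D,L)f$. In view of \eqref{sigma} this is \eqref{symbol}, because $2D=|T|$ and $2L=-\Delta_b$. Finally,
$$
\rho^a\partial_\rho U=2^{1-\gamma}\big(\gamma G+q\,\partial_qG+q^{1-\gamma}\partial_qF\big)\longrightarrow\gamma2^{1-\gamma}G|_{q=0}
$$
as $q\to0$, locally uniformly and in $L^2(\Hei^n)$. This is \eqref{DtN}.
\end{proof}

\section{The sharp trace inequality}

\begin{proof}[Proof of Theorem \ref{thm2}]
Identity \eqref{energy} now reads $\A[\E f]=\kappa_\gamma a_\gamma[f]$, so $\E$ extends by continuity to a map $\dot S^\gamma\to\HH$. For $U\in\mathcal C_0^\infty(\overline\Omega)$ put $\Tr U=U(\cdot,0)$. Since $\E\Tr U\perp\Hz$, Lemma \ref{lem-cutoff} and Pythagoras' theorem give
\begin{equation}\label{pythagoras}
U-\E\Tr U\in\Hz,\qquad\A[U]=\kappa_\gamma\,a_\gamma[\Tr U]+\A[U-\E\Tr U].
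\end{equation}
Thus $\Tr$ has a unique bounded extension, and \eqref{pythagoras} holds on all of $\HH$ by density. This proves the inequality, with equality if and only if $U=\E\Tr U$.

Since $\Tr$ vanishes on $\Hz$, Lemma \ref{lem-cutoff} shows that $\Tr\E f=f$ for $f\in\mathcal C_0^\infty(\Hei^n)$, and hence for all $f\in\dot S^\gamma$. Therefore $U=\E\Tr U$ precisely when $U$ is in the range of $\E$.
\end{proof}

By \eqref{pythagoras}, the kernel of $\Tr$ is exactly $\Hz$. The boundary condition in Theorem \ref{thm1} is therefore equivalent to $\Tr U=f$, as stated in the introduction.

\section{Further remarks}

The proofs above do not depend on this section.

\subsection{The condition at infinity}\label{sec-infinity}

Let $f\in\mathcal C_0^\infty(\Hei^n)$ and let $B$ be a ball about the origin of $\Hei^n$. Since $\Lambda$ is left invariant, the interior elliptic estimate
$$
|h(\xi)|\leq C\sum_{j=0}^N\|\Lambda^jh\|_{L^2(\xi\circ B)}
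$$
holds with $C$ and $N$ independent of $\xi$. It follows that $\E f(\cdot,q)$ vanishes at infinity in $\Hei^n$ and depends continuously on $q\geq0$ in the supremum norm. It tends to $0$ in that norm as $q\to\infty$, by dominated convergence and $0<\phi\leq e^{-\lambda q}$. Thus $\E f$ vanishes at infinity in $\overline\Omega$. Equation \eqref{eq-q} is elliptic in $\Omega$ and has no term of order zero. By the strong maximum principle, $\E f$ is the only classical solution of \eqref{extension} that is continuous on $\overline\Omega$ and vanishes at infinity.

This applies to scattering solutions on the unit ball of $\C^m$. The Cayley transform carries the defining function $1-|\zeta|^2$ to $4q/w$, where $w=(1+|z|^2+q)^2+t^2$. A transplanted solution therefore satisfies $q^{s-m}u=O(w^{s-m})$, which tends to $0$ at infinity. So the scattering theory of the ball leads to the same operator $P_\gamma$.

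\subsection{Other groups}

Consider a Carnot group of step two, with second layer variable $t\in\R^d$ and sub-Laplacian $\Delta_b$. Replace $\partial_{tt}$ by $\Delta_t$, $|\partial_tU|$ by $|\nabla_tU|$ and $|T|$ by $2(-\Delta_t)^{1/2}$. Then $\Delta_b$ commutes with translations in $t$, the operator $\Lambda$ is elliptic, and the dilations in Lemma \ref{lem-cutoff} are available. The Sobolev inequality holds with the appropriate exponent \cite{Fo}. Nothing else about the group entered our treatment of \eqref{extension}. If \eqref{DtN} is taken as the definition of $P_\gamma$, the same proof therefore gives existence, uniqueness, formula \eqref{symbol} and Theorem \ref{thm2}. This includes the quaternionic case outlined in \cite{FGMT} and the groups of Heisenberg type treated in \cite{RT2}.

\end{document}
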